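# Optimal Welfare Guarantees for Randomized Obviously Strategy-Proof Auctions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ron and Schoepflin asked how much welfare randomized obviously strategy-proof (OSP) combinatorial auctions can guarantee. We show that the optimal approximation ratio is exactly $e$ for additive bidders and for unit-demand bidders. The previous lower bound was $8/7$. For $n$ bidders with general valuations over $m$ items, we prove a lower bound of $\Omega(\min\{n,\sqrt{m/\log\log m}\})$, matching the known upper bound within a factor $O(\sqrt{\log\log m})$. Both results allow unlimited computation and communication. They rest on a version of the pruning argument that Ashlagi and Gonczarowski used for stable matching.

## 1. Introduction

A mechanism is obviously strategy-proof [Li17] if, whenever a bidder moves, the worst outcome of truthful play is at least as good as the best outcome of deviating. A randomized mechanism is *universally OSP* if it is a distribution over deterministic OSP mechanisms. It is *normalized* if each of these is individually rational and never pays a bidder.

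### Previous results

Ron [Ron24] showed that normalized deterministic OSP auctions cannot beat the ratio $\min\{m,n\}$, even for additive or unit-demand bidders. Ron and Schoepflin [RS25] showed that randomization helps:

- For additive bidders, the optimal ratio lies between $8/7$ and $4$.
- For unit-demand bidders, it lies between $8/7$ and $e$.
- For general valuations, the $O(\sqrt m)$-approximation of Dobzinski, Nisan and Schapira [DNS12] is universally OSP.

They left open the exact ratios for these classes and for randomized OSP mechanisms in general.

A recent preprint [Clock26] settles binary single-parameter problems, where only a bidder's value for a known service is private. Lower bounds in that setting cannot exceed $O(\log n)$, which clock auctions achieve [CGS22]. Qiu [Qiu26] proves polynomial lower bounds for dominant-strategy auctions, but these concern deterministic mechanisms with bounded communication. To my knowledge, no polynomial lower bound was known for randomized OSP auctions.

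### New results

**Theorem 1.** There is a constant $C$ such that, if $n\ge2$ and $m\ge Cn^2\log\log(4n)$, every universally OSP mechanism for general valuations has ratio at least $n-1/n$. Consequently, for all $n$ and all $m\ge16$, the ratio is
$$\Omega\left(\min\left\{n,\sqrt{m/\log\log m}\right\}\right).$$
No assumption on payments is needed. The lower bound also applies to mechanisms that know a prior with independent bidders.

Giving all items to a uniformly random bidder has ratio $n$. So with slightly more than $n^2$ items, asking the bidders nothing is essentially optimal.

**Theorem 2.** For additive bidders, and also for unit-demand bidders, the best ratio that normalized universally OSP mechanisms can guarantee for all $n$ and $m$ is exactly $e$.

The lower bound $e$ extends to every larger domain, including gross substitutes, submodular and subadditive valuations.

### Method

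Ashlagi and Gonczarowski [AG18], building on Li, prune a mechanism to a few types and examine the first node at which those types separate. We prune to three types of one bidder: two types from a hard prior, and a third that lies between them. The third type may have probability zero, so we can repeat the argument at every node without changing the prior.

The result is that a mechanism cannot learn what a bidder wants until her outcome is essentially decided. This is an analogue, with money, of the "millipede" structure of Pycia and Troyan [PT23].

## 2. The model and the three-type lemma

A valuation is a monotone function $x:2^{[m]}\to\mathbb R_{\ge0}$ with $x(\emptyset)=0$. It is *additive* if $x(S)=\sum_{j\in S}x(\{j\})$, and *unit-demand* if $x(S)=\max_{j\in S}x(\{j\})$. We also call valuations *types*.

A deterministic mechanism on a domain $\mathcal D$ is a rooted tree. At each internal node, one bidder chooses an edge as a prescribed function of her type. Every profile reaches a leaf after finitely many moves, and the leaf specifies disjoint bundles and payments. Depth and branching are unrestricted. We discard nodes that no profile reaches.

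The profiles passing through a node $h$ form a product $\prod_iT_i(h)$. Fix a bidder $i$, and put $Z(h)=\prod_{k\ne i}T_k(h)$. This set shrinks along every path.

Let $o(x,z)$ be bidder $i$'s outcome when she has type $x$ and the others have profile $z$. For an outcome $o=(S,p)$, write $x[o]=x(S)-p$. Her truthful utility is $U(x,z)=x[o(x,z)]$.

Types $x,y\in T_i(h)$ *split at* $h$ if $i$ moves at $h$ and they choose different edges. They are *separated by* $h$ if they split at $h$ or at an ancestor of $h$. We use only the following standard consequence of OSP [AG18, RS25]:
$$x,y\text{ separated by }h\quad\Longrightarrow\quad U(x,z)\ge x[o(y,z')]\quad\text{for all }z,z'\in Z(h).\tag{1}$$
It implies ordinary strategy-proofness:
$$U(x,z)\ge x[o(y,z)]\quad\text{for all }x,y,z.\tag{2}$$

A randomized mechanism has ratio $\rho$ if its expected welfare is at least $\mathrm{OPT}/\rho$ on every profile. By averaging, to prove a lower bound it suffices to bound the expected welfare of deterministic mechanisms under a fixed prior.

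**Lemma 1 (three types).** Suppose $x,y$ split at $h$. There are no $w\in\mathcal D$ and reals $c_x,c_y,d$ satisfying both of the following:

(a) For every outcome $o$, if $w[o]>d$ then $x[o]>c_x$ or $y[o]>c_y$.

(b) For each $t\in\{x,y\}$ there are $z_t,z'_t\in Z(h)$ with $U(t,z_t)\le c_t$ and $w[o(t,z'_t)]>d$.

*Proof.* The type $w$ is separated by $h$ from at least one of $x,y$. By symmetry, assume it is separated from $y$. Put $o=o(w,z_x)$.

By (1) for $w$, we have $w[o]\ge w[o(y,z'_y)]>d$. By (1) for $y$, we have $y[o]\le U(y,z_y)\le c_y$. By (2), we have $x[o]\le U(x,z_x)\le c_x$. This contradicts (a). ∎

## 3. General valuations

In this section $\mathcal D$ contains all valuations. Fix a deterministic OSP mechanism.

### 3.1 Splitting forces commitment

**Lemma 2.** If $x,y$ split at $h$, then $U(x,\cdot)$ or $U(y,\cdot)$ is constant on $Z(h)$.

*Proof.* Otherwise, for each $t\in\{x,y\}$ choose $z_t,z'_t\in Z(h)$ with $c_t:=U(t,z_t)<U(t,z'_t)$. Put $d=\min\{c_x,c_y\}$ and
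$$w(S)=d+\max\{x(S)-c_x,\;y(S)-c_y\}.$$
Then $w$ is monotone and $w(\emptyset)=0$. Moreover, $w[o]-d=\max\{x[o]-c_x,\;y[o]-c_y\}$ for every outcome $o$. Both conditions of Lemma 1 hold, a contradiction. ∎

A *bid list* $x$ is a family of nonempty bundles $S$ with weights $x_S>0$. It defines the valuation $x(T)=\max_{S\subseteq T}x_S$, where an empty maximum is $0$. Let $x\setminus S$ denote the list with $S$ deleted.

Call $S$ *essential* at $(x,z)$ if $U(x\setminus S,z)<U(x,z)$. In that case the bidder receives a superset of $S$. Otherwise $x\setminus S$ would value her outcome exactly as $x$ does, contradicting (2).

Say that $x$ is *committed to $S$ at $h$* if the bundle in $o(x,z)$ contains $S$ for every $z\in Z(h)$. Commitment persists at descendants of $h$.

**Lemma 3.** Suppose bid lists $x,y$ split at $h$, and let $z\in Z(h)$. If $S$ is essential at $(x,z)$ and $S'$ is essential at $(y,z)$, then $x$ is committed to $S$ at $h$, or $y$ is committed to $S'$ at $h$.

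*Proof.* Suppose neither is committed. We find a type $\tilde x$ that is not separated from $x$ by $h$ and has nonconstant utility on $Z(h)$.

If $U(x,\cdot)$ is nonconstant there, take $\tilde x=x$. Otherwise let $u$ be its constant value, and take $\tilde x=x\setminus S$. Choose $z'\in Z(h)$ such that the bundle in $o(x,z')$ does not contain $S$. Then
$$U(\tilde x,z)<u=\tilde x[o(x,z')]\le U(\tilde x,z').$$
So $\tilde x$ has nonconstant utility, and by (1) it is not separated from $x$ by $h$.

Construct $\tilde y$ in the same way. Then $\tilde x,\tilde y$ split at $h$, contradicting Lemma 2. ∎

### 3.2 A set system

We want each desired bundle to encode a guess about every other bidder, with a wrong guess causing a conflict. The following lemma does this with few items. It adapts the induced-matching construction of Fischer et al. [FLN+02].

**Lemma 4.** For $n\ge2$ there are a set $B$ of size $O(n\log\log(4n))$, a finite set $\Sigma$ with $|\Sigma|\ge n^3$, and subsets $H_s,Y_{s,1},\dots,Y_{s,n}\subseteq B$ for each $s\in\Sigma$, such that:

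(i) for each $s$, the sets $H_s,Y_{s,1},\dots,Y_{s,n}$ are pairwise disjoint;

(ii) $Y_{s,k}\cap H_{s'}\ne\emptyset$ for all $k$ and all $s\ne s'$.

*Proof.* For bounded $n$, take $|\Sigma|=n^3$, $B=[n]\times\Sigma$, $Y_{s,k}=\{(k,s)\}$ and $H_s=[n]\times(\Sigma\setminus\{s\})$.

For large $n$, let $D$ be the largest multiple of $8$ with $(2D)^D\le n$. Then $D=\Omega(\log n/\log\log n)$.

For independent uniform subsets $u,u'\subseteq[D]$, Hoeffding's inequality gives $\Pr(|u\setminus u'|<D/8)\le e^{-D/32}$. By a union bound, there is a family $\mathcal U$ of $\lfloor e^{D/64}\rfloor\ge2$ subsets with $|u\setminus u'|\ge D/8$ for all distinct $u,u'\in\mathcal U$. In particular, no member is empty or equal to $[D]$.

Let $\Gamma=\mathbb Z_{2D}^D$. For $u\in\mathcal U$, define
$$\phi_u(y)=\sum_{k\notin u}y_k\pmod{2D},\qquad V_u=\phi_u^{-1}(\{0,\dots,D/8-1\}).$$
Then $|V_u|=|\Gamma|/16$. Translation by the indicator vector $\mathbf 1_u$ preserves $V_u$ and has orbits of even length $2D$. Hence $V_u$ can be partitioned into $|\Gamma|/32$ pairs $\{y,y+\mathbf 1_u\}$.

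For $u'\ne u$, the values of $\phi_{u'}$ on such a pair differ by $|u\setminus u'|\in[D/8,D]$ modulo $2D$. So the pair is not contained in $V_{u'}$.

Take $\lceil32n/|\Gamma|\rceil$ disjoint copies of $\Gamma$, with at most $33n$ points in total. Let $H_u$ be the union of the copies of $\Gamma\setminus V_u$, and let $Y_{u,1},\dots,Y_{u,n}$ be $n$ of the pairs belonging to $u$. This system satisfies (i) and (ii) with index set $\mathcal U$.

Finally, take $r=\lceil3\log n/\log|\mathcal U|\rceil=O(\log\log n)$ disjoint copies of this system, and let $\Sigma=\mathcal U^r$. For $s=(u_1,\dots,u_r)$, form $H_s$ and $Y_{s,k}$ by taking unions over the copies, using index $u_a$ in copy $a$. ∎

### 3.3 Proof of Theorem 1

Use $n$ disjoint copies $B_1,\dots,B_n$ of $B$ as items. For $g\in\Sigma^n$, let the bundle $S_i(g)$ consist of $H_{g_i}$ in $B_i$, together with $Y_{g_k,i}$ in $B_k$ for each $k\ne i$.

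For fixed $g$, the bundles $S_1(g),\dots,S_n(g)$ are disjoint. By (ii), for $k\ne i$,
$$S_k(g)\cap S_i(g')=\emptyset\quad\Longrightarrow\quad g_i=g'_i.\tag{3}$$

**The prior.** Each bidder $i$ independently draws a uniform *secret* $s_i\in\Sigma$. Her bid list consists of all $S_i(g)$ with $g_i=s_i$. The weights are independent and uniform on a fixed $Q$-point subset of $[1,1+\delta]$. Taking $g=(s_1,\dots,s_n)$ shows that $\mathrm{OPT}\ge n$. Hiding one good allocation in exponentially long bid lists is an idea from Nisan's communication lower bound [Nis02].

**Almost all winners have an essential bundle.** Fix $i$, the others' profile $z$, the secret $s_i$, a bundle $S$ on her list, and all her weights except $x_S$. The number $u=U(x\setminus S,z)$ does not depend on $x_S$.

Suppose that when $x_S=t$ she receives a superset of $S$ worth exactly $t$ to her, and pays $p$. Since $x\ge x\setminus S$ pointwise, (2) gives $t-p\ge u$. For every weight $t'>t$, (2) then gives her utility at least $t'-p>u$, so $S$ is essential. Thus there is at most one weight at which $S$ supplies her value without being essential.

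Call a bidder a *strict winner* if she has an essential bundle. By a union bound, the expected number of bidders who get positive value without being strict winners is at most $n|\Sigma|^n/Q$.

**There are few strict winners.** At each profile, choose one essential bundle for each strict winner. She is committed to it at the leaf. The *leader* is the strict winner who becomes committed to her bundle earliest along the path, with ties broken by index.

Fix $i$ and $z$. We claim that all lists $x$ in the support for which $i$ is a strict winner but not the leader at $(x,z)$ have the same secret.

Let $x,y$ be two such lists, with secrets $s,s'$. Let $h$ be the node where the paths of $(x,z)$ and $(y,z)$ part, or their common leaf if they never part. At least one of $x,y$ is committed to its chosen bundle at $h$. This follows from Lemma 3 in the first case and is immediate in the second. Say it is $x$.

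The leader $k\ne i$ at $(x,z)$ is then also committed at $h$, to some bundle $S_k(g)$. Both profiles pass through $h$ and give $k$ the same type. So $k$ receives a superset of $S_k(g)$ at both profiles. At both profiles, $i$ receives a superset of a bundle on her list. By (3), $s=g_i=s'$, which proves the claim.

Since $s_i$ is independent of $z$, bidder $i$ is a strict winner other than the leader with probability at most $1/|\Sigma|$. The expected welfare is therefore at most
$$(1+\delta)\left(1+\frac n{|\Sigma|}+\frac{n|\Sigma|^n}{Q}\right).$$
Let $\delta\to0$ and $Q\to\infty$. The ratio is at least $n/(1+n^{-2})\ge n-1/n$.

For arbitrary $n$ and large $m$, use this prior for $\min\{n,\lfloor c\sqrt{m/\log\log m}\rfloor\}$ bidders, where $c>0$ is a small constant. Give the remaining bidders the zero valuation. ∎

## 4. Additive and unit-demand valuations

For unit-demand bidders, [RS25] gives a normalized universally OSP mechanism with ratio $e$.

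For additive bidders the upper bound is routine. Ask the bidders for their valuations in uniformly random order. For each item, run the classical secretary rule, breaking ties by bidder index. This rule skips an initial segment and then selects the first bidder who beats all predecessors. It selects the best bidder with probability at least $1/e$ [Fer89]. Charge the selected bidder the highest earlier value for the item, or $0$ if there is none. Each bidder moves once and immediately receives her best available bundle at prices fixed beforehand. So the mechanism is normalized and universally OSP, with ratio $e$.

For the lower bound, fix a normalized deterministic OSP mechanism on either domain. Each bidder will want at most one item. We show that, when there are many items, the mechanism faces a secretary problem for each of them.

### 4.1 Open types

Let $(j,q)$ denote the valuation $S\mapsto q\cdot\mathbf 1[j\in S]$, where $q>0$. It belongs to both domains.

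For a fixed bidder $i$, let $p_j(z)\in[0,\infty]$ be the infimum of her payment over outcomes $o(y,z)$, $y\in\mathcal D$, that contain $j$. Normalization and (2) give
$$U((j,q),z)=(q-p_j(z))^+.\tag{4}$$
If $q>p_j(z)$, she gets $j$ and pays $p_j(z)$. If she gets $j$, then $q\ge p_j(z)$.

Call $(j,q)$ *open* for $i$ at $h$ if there are $z,z'\in Z(h)$ with
$$2p_j(z')<\min\{q,p_j(z)\}.$$
We do not require $(j,q)\in T_i(h)$. The zero valuation is never open. Call $(j,q)$ *sure* at $h$ if it receives $j$ against every $z\in Z(h)$. The definitions give three facts.

- **(O1)** If $(j,q)$ is open at $h$, then every $(j,q')$ with $q'\ge q$ is open at $h$ and at all ancestors of $h$.
- **(O2)** If $(j,q)$ is not open at $h$ and $2p_j(z')<q$ for some $z'\in Z(h)$, then it is sure at $h$. Indeed, $p_j(z)\le2p_j(z')<q$ for all $z\in Z(h)$.
- **(O3)** A type that reaches a leaf is not open there. Its utility is constant on that leaf, whereas by (4) an open type has nonconstant utility.

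**Lemma 5.** Two types that are open at $h$ are not separated by $h$.

*Proof.* By (O1), it suffices to show that they do not split at $h$ itself.

Let $(j,q)\in T_i(h)$ be open with witnesses $z,z'$, and put $q_0=\min\{q,p_j(z)\}$. The reduced type $(j,q_0)$ has utility $0$ against $z$. Against $z'$ it receives $j$ at price $p_j(z')<q_0/2$. Since
$$U((j,q),z)=q-q_0<q-p_j(z'),$$
(1) shows that $(j,q)$ and $(j,q_0)$ are not separated by $h$.

So if two open types split at $h$, their reduced types $x,y$ also split there. Take $w=(x+y)/2$ in the additive domain and $w=\max\{x,y\}$ in the unit-demand domain. In both cases,
$$\tfrac12\max\{x,y\}\le w\le\max\{x,y\}.$$
With $c_x=c_y=d=0$, the upper inequality gives condition (a) of Lemma 1 and the lower one gives (b). This is a contradiction. ∎

### 4.2 A stopping lemma

**Lemma 6.** Let $\mathcal F_0\subseteq\dots\subseteq\mathcal F_T$ be a filtration. For $t\ge1$, let $E_t\in\mathcal F_t$ be an event, called a *record at time $t$*. Put $X_t=\Pr(\text{no record after time }t\mid\mathcal F_t)$. Every stopping rule stops at the last record with probability at most
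$$\frac1e+\mathbb E\sum_{t=1}^T\mathbf 1_{E_t}(X_t-X_{t-1})^+.$$

*Proof.* We may assume that the rule stops only at records, or never. Define $\psi(x)=1/e$ on $[0,1/e]$ and $\psi(x)=-x\ln x$ on $[1/e,1]$. This function is concave and differentiable, takes values in $[0,1/e]$, and satisfies
$$\psi(x)-x\psi'(x)=\max\{x,1/e\}.$$

Let $M_t=X_\sigma$ if the rule has stopped at a time $\sigma\le t$, and let $M_t=\psi(X_t)$ otherwise. Suppose the rule has not stopped before $t$, and put $x=X_{t-1}$. On $E_t$,
$$M_t\le\max\{X_t,1/e\}\le\max\{x,1/e\}+(X_t-x)^+.$$
Off $E_t$, concavity gives $M_t\le\max\{x,1/e\}+\psi'(x)X_t$. Also, $\mathbb E[X_t\mathbf 1_{E_t^c}\mid\mathcal F_{t-1}]=x$. Hence
$$\mathbb E[M_t\mid\mathcal F_{t-1}]\le M_{t-1}+\mathbb E[\mathbf 1_{E_t}(X_t-X_{t-1})^+\mid\mathcal F_{t-1}].$$
This also holds after stopping. Sum over $t$, and note that $M_0\le1/e$ and that the success probability is at most $\mathbb EM_T$. ∎

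### 4.3 The prior

Each item has an unknown ceiling on its values, as in Bayesian treatments of the secretary problem [Fer89]. Fix $\varepsilon\in(0,1/4)$ and put
$$K=1/\varepsilon,\qquad\gamma=1-\varepsilon,\qquad\lambda=\ln(1+\varepsilon),\qquad\beta=\gamma e^\lambda=1-\varepsilon^2.$$

Let $L=2\ell$, with the integer $\ell$ chosen below. For $0<r<1$, set $\omega_r(b)=r^b(1-r)$ for $0\le b<L$, and $\omega_r(L)=r^L$. Then $\sum_{b=a}^L\omega_r(b)=r^a$. Define a distribution on $\{0,\dots,L\}$ by
$$\pi_r(b)=e^{\lambda b}\omega_r(b)/C_r,$$
where $C_r$ is the normalizing constant.

Summing geometric series gives
$$C_\gamma=(1-\beta^L)/\varepsilon+\beta^L,\qquad\kappa:=\sum_{b>\ell}\pi_\gamma(b)\le2\beta^\ell/\varepsilon.$$
Choose $\ell$ so large that $\beta^\ell\le1/2$ and $3L\sqrt\kappa\le\varepsilon$. In particular, $C_\gamma\ge1/(2\varepsilon)$ and $\kappa\le\varepsilon$.

Let $\mu>0$ be the mean of $\pi_{\gamma/K}$, and take $n=\lceil\lambda\mu m\rceil$. From now on $m\to\infty$ with $\varepsilon$ and $\ell$ fixed. All asymptotic estimates are uniform in the mechanism, the item and the history.

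The prior $P$ is generated as follows.

1. Draw ceilings $\theta_1,\dots,\theta_m$ independently from $\pi_{\gamma/K}$.
2. The *active* types are the zero valuation and all $(j,K^a)$ with $1\le a\le\theta_j$.
3. Each bidder independently draws a uniform active type.

A bidder of type $(j,K^a)$ is a *$j$-bidder of level $a$*. Let $\tau_j$ be the highest level of a $j$-bidder, or $0$ if there is none. Then $\mathrm{OPT}=\sum_jK^{\tau_j}\mathbf 1[\tau_j\ge1]$.

**A change of measure.** Define $P_j^*$ like $P$, except that $\theta_j$ is drawn from $\pi_\gamma$. Put $N=1+\sum_{k\ne j}\theta_k$. Call $\theta_{-j}$ *typical* if $|N-\mu m|\le m^{2/3}$. By Chebyshev's inequality this has probability $1-o(1)$.

For typical $\theta_{-j}$ we have $n/N\to\lambda$. So for $r\in\{\gamma,\gamma/K\}$,
$$\pi_r(b)(N+b)^{-n}=(1+o(1))\,N^{-n}\omega_r(b)/C_r.\tag{5}$$
For a profile $v$ consistent with $\theta_{-j}$, summing over $b\ge\tau_j$ gives
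$$P_j^*(v\mid\theta_{-j})=(1+o(1))\,N^{-n}\gamma^{\tau_j}/C_\gamma.\tag{6}$$
The same formula holds for $P$ with $\gamma/K$ in place of $\gamma$. Put $A=C_\gamma/C_{\gamma/K}$. For every event $G$ determined by $(v,\theta_{-j})$, it follows that
$$\mathbb E_P[K^{\tau_j}\mathbf 1_G]=A\,P_j^*(G)+o(1).\tag{7}$$

There are $N^n$ consistent profiles with $\tau_j=0$. So (6) gives $P_j^*(\tau_j=0)=1/C_\gamma+o(1)$, and therefore
$$\mathbb E_P[\mathrm{OPT}]\ge mA(1-2\varepsilon)-o(m).\tag{8}$$

### 4.4 Two rare events

Let $I_j$ be the event that $\tau_j\ge1$ and one of the following holds:

- at least two $j$-bidders have level $\tau_j$;
- exactly one $j$-bidder $i$ has that level, and her price satisfies $p_j(v_{-i})\le K^{\tau_j}\le2p_j(v_{-i})$.

**Lemma 7.** $P_j^*(I_j)\le7\varepsilon+o(1)$.

*Proof.* Condition on typical $\theta_{-j}$. For each profile in $I_j$ with $\tau_j\le\ell$, fix a $j$-bidder $i$ of top level. For $k=1,\dots,\ell$, form a new profile by raising her level by $k$. By (6), this multiplies the probability by $(1+o(1))\gamma^k$.

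The new profile determines $i$, since she is now the unique top $j$-bidder. Her old level is either the highest level among the other $j$-bidders, or a level $a$ with $K^a\in[p_j(v_{-i}),2p_j(v_{-i})]$. Since $K>2$, there is at most one such $a$. Each new profile therefore arises at most twice, and
$$P_j^*(I_j,\ \tau_j\le\ell)\sum_{k=1}^\ell\gamma^k\le2+o(1).$$
The sum is at least $1/(3\varepsilon)$. Finally, $P_j^*(\tau_j>\ell)\le\kappa\le\varepsilon$. ∎

Call a bidder *late* if there is a node on the realized path at which her type is open and fewer than $m^{2/3}$ active types are open for her.

**Lemma 8.** Under $P$, the expected number of late bidders is $o(m)$.

*Proof.* Fix $\theta$, $i$ and $v_{-i}$. Among active types that make $i$ late, choose one, $x$, whose witnessing node $h$ has minimum depth. Let $y$ be another, with witnessing node $h'$.

If their paths parted strictly above $h$, both types would be open at the parting node by (O1), contradicting Lemma 5. So $h$ equals $h'$ or is an ancestor of it. Hence $y$ is open at $h$.

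Thus fewer than $m^{2/3}$ active types make $i$ late. With probability $1-o(1)$ there are at least $\mu m/2$ active types. So each of the $O(m)$ bidders is late with probability $o(1)$. ∎

### 4.5 The secretary problem for one item

Fix $j$ and condition on $\theta_{-j}$. Let $\mathcal A$ consist of the $N$ active types that are not for item $j$, together with all $L$ types $(j,K^a)$, $1\le a\le L$. Let $O_i(h)$ be the set of types in $\mathcal A$ that are open for $i$ at $h$.

We expose the profile gradually. Initially each bidder $i$ is *hidden*, with set of possible types $W_i=\mathcal A$. At each node $h$ of the realized path, process the hidden bidders in index order, one per time step:

> If $v_i\notin O_i(h)$ or $|O_i(h)|<m^{2/3}$, reveal $v_i$. Otherwise keep $i$ hidden and set $W_i=O_i(h)$.

After these steps, the exposed information determines the edge taken at $h$. This is clear if the mover has been revealed, and follows from Lemma 5 if she is hidden.

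By induction, the profiles consistent with a history form a product. Its factors are singletons for revealed bidders and the sets $W_i$ for hidden bidders. By (O3), every bidder is eventually revealed. There are finitely many profiles, so we may pad all histories to a common finite length.

A *record* occurs when a $j$-bidder is revealed whose level exceeds that of every previously revealed $j$-bidder. Consider the rule that stops at the first record whose bidder is sure at the current node. Let $G_j$ be the event that this rule stops at the last record. It is determined by $(v,\theta_{-j})$.

**Lemma 9.** $P_j^*(G_j)\le1/e+\varepsilon+o(1)$.

*Proof.* Work under $P_j^*$, conditioned on typical $\theta_{-j}$. We bound the error term in Lemma 6.

Consider a history. For each hidden bidder, $W_i$ contains some number $R_i\ge m^{2/3}-L$ of types that are not for $j$. By (O1), its $j$-types are exactly those with level above some $\alpha_i\in\{0,\dots,L\}$. If $\theta_j=b$, the number of active types in $W_i$ is therefore
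$$f_i(b)=R_i+(b-\alpha_i)^+.$$

Put $F(b)=\prod_{i\text{ hidden}}f_i(b)$. Let $c$ be the highest revealed $j$-level, or $0$ if there is none. Write
$$X=P_j^*(\tau_j=c\mid\text{history}),\qquad J=P_j^*(\theta_j>\ell\mid\text{history}).$$
Thus $X$ is the conditional probability that no further record occurs.

By (5), for $b\ge c$ the joint probability of the history and $\theta_j=b$ is $(1+o(1))N^{-n}\omega_\gamma(b)F(b)/C_\gamma$. By (6), the joint probability of the history and $\tau_j=c$ is $(1+o(1))N^{-n}\gamma^cF(c)/C_\gamma$. Hence
$$\frac1X=(1+o(1))\sum_{b=c}^L\frac{\omega_\gamma(b)F(b)}{\gamma^cF(c)}.\tag{9}$$
For $c\le\ell$, restricting to $b\le\ell$ gives
$$\frac{1-J}X=(1+o(1))\sum_{k=0}^{\ell-c}(1-\gamma)\gamma^k\frac{F(c+k)}{F(c)}.\tag{10}$$

Suppose the next step reveals a record of level $a$, where $c<a\le\ell$. Let $F'$ and $X'$ be the new values of $F$ and $X$. Fix $0\le k\le\ell-c$, so that $a+k\le L$.

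Each $f_i$ is convex, so its increment from $c$ to $c+k$ is at most its increment from $a$ to $a+k$. These increments are at most $L$, and $1/f_i(c)-1/f_i(a)\le L/R_i^2$. Consequently,
$$\frac{f_i(c+k)}{f_i(c)}\le\left(1+\frac{L^2}{R_i^2}\right)\frac{f_i(a+k)}{f_i(a)}.$$

There are $O(m)$ bidders, and $L^2/R_i^2=O(m^{-4/3})$. For the newly revealed bidder, $f_i(c+k)/f_i(c)=1+o(1)$. Multiplying these bounds gives
$$\frac{F(c+k)}{F(c)}\le(1+o(1))\frac{F'(a+k)}{F'(a)}.$$
Compare (10) with (9) for the new history, using $\omega_\gamma(b)\ge(1-\gamma)\gamma^b$. We obtain $(1-J)/X\le(1+o(1))/X'$, and so
$$X'-X\le J+o(1).$$

There are at most $L$ records. A record above level $\ell$ requires $\theta_j>\ell$, which has probability $\kappa$. The process $J_t$ is a martingale in $[0,1]$ with mean $\kappa$, so Doob's $L^2$ inequality gives $\mathbb E\max_tJ_t\le2\sqrt\kappa$. The error term in Lemma 6 is therefore at most
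$$L(\kappa+2\sqrt\kappa)+o(1)\le\varepsilon+o(1).\qquad∎$$

### 4.6 Proof of Theorem 2

Suppose item $j$ goes to a $j$-bidder $i$ of level $\tau_j$, that $I_j$ fails, and that $i$ is not late. We show that $G_j$ holds.

Bidder $i$ is the unique top $j$-bidder, so her revelation is the last record. She receives $j$, so $K^{\tau_j}\ge p_j(v_{-i})$. Since $I_j$ fails, in fact $K^{\tau_j}>2p_j(v_{-i})$.

The set $\mathcal A$ contains every active type, so a bidder revealed while open is late. Thus $i$ is not open when she is revealed, and by (O2) she is sure. No earlier record bidder was sure, since such a bidder would have received $j$. Hence $G_j$ holds.

A $j$-bidder below the top level has value at most $\varepsilon K^{\tau_j}$. The welfare from item $j$ is therefore at most
$$K^{\tau_j}\left(\mathbf 1_{G_j}+\mathbf 1_{I_j}+\varepsilon\right)+K^L\,\mathbf 1[\text{some }j\text{-bidder is late}].$$
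Sum over $j$, and apply (7) and Lemmas 7–9:
$$\mathbb E_P[\text{welfare}]\le mA(1/e+9\varepsilon)+o(m).$$
By (8), every normalized universally OSP mechanism has ratio at least
$$\frac{1-2\varepsilon}{1/e+9\varepsilon}-o(1).$$
Letting $m\to\infty$ and then $\varepsilon\to0$ proves the theorem. ∎

## 5. What remains open

Theorem 1 leaves a factor $O(\sqrt{\log\log m})$, which comes entirely from Lemma 4. A version of that lemma with $|B|=O(n)$ would close the gap.

Ron and Schoepflin also ask whether submodular or subadditive bidders admit a constant ratio. This paper does not settle that question, although Theorem 2 raises the lower bound from $8/7$ to $e$. For submodular bidders, the posted-price mechanism of Rubinstein and Singla [RuS26] achieves $O(\log\log m)$.

## References

- [AG18] I. Ashlagi and Y. A. Gonczarowski. Stable matching mechanisms are not obviously strategy-proof. *Journal of Economic Theory*, 2018.
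- [CGS22] G. Christodoulou, V. Gkatzelis and D. Schoepflin. Optimal deterministic clock auctions and beyond. ITCS 2022.
- [Clock26] *Tight approximation bounds for clock auctions.* arXiv:2612.15114, 2026.
- [DNS12] S. Dobzinski, N. Nisan and M. Schapira. Truthful randomized mechanisms for combinatorial auctions. *Journal of Computer and System Sciences*, 2012.
- [Fer89] T. S. Ferguson. Who solved the secretary problem? *Statistical Science*, 1989.
- [FLN+02] E. Fischer, E. Lehman, I. Newman, S. Raskhodnikova, R. Rubinfeld and A. Samorodnitsky. Monotonicity testing over general poset domains. STOC 2002.
- [Li17] S. Li. Obviously strategy-proof mechanisms. *American Economic Review*, 2017.
- [Nis02] N. Nisan. The communication complexity of approximate set packing and covering. ICALP 2002.
- [PT23] M. Pycia and P. Troyan. A theory of simplicity in games and mechanism design. *Econometrica*, 2023.
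- [Qiu26] F. V. Qiu. The hardness of dominant strategy mechanism design, revisited. arXiv:2610.06773, 2026.
- [Ron24] S. Ron. Impossibilities for obviously strategy-proof mechanisms. SODA 2024. arXiv:2311.02589.
- [RS25] S. Ron and D. Schoepflin. On the power of randomization for obviously strategy-proof mechanisms. AAAI 2025. arXiv:2502.11148.
- [RuS26] A. Rubinstein and S. Singla. Improved combinatorial auctions with and without samples. arXiv:2610.17517, 2026.
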